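\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tes}{\hat{\theta}_{n}}

\title{Nonparametric inference for diffusions without a clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
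We study a multidimensional elliptic diffusion whose positions are recorded at unknown stopping times. The times are not observed and may depend on the path; we only assume a bound on the waiting times and a minorization of the steps. We prove that, once the typical time step $h$ is below a fixed threshold, the recorded sequence determines the drift and the diffusion matrix up to a time change. Identification is exact if the process cannot travel arbitrarily far between two observations, and holds up to an exponentially small error otherwise. In the ergodic case we construct an estimator which uses neither the times nor $h$. Apart from a term due to long excursions, its rate of convergence for $s$-H\"older coefficients in dimension $d$ is $(\log n/(nh))^{s/(2s+d)}\vee(h\log n/n)^{s/(2s+d+4)}$. For $d\ge2$ this rate is minimax optimal, and it cannot be improved even if the times are known and equally spaced.
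\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the $d$-dimensional diffusion
\begin{equation}\label{sde}
dX_{t}=a(X_{t})dw_{t}+b(X_{t})dt,
\end{equation}
where $w$ is a standard Wiener process, and where the drift $b$ and the diffusion matrix $S:=aa^{\top}$ are unknown functions. We record the positions $Y_{j}:=X_{t_{j}}$ at stopping times $0=t_{0}<t_{1}<\cdots$. Our question is what $Y_{0},\dots,Y_{n}$ reveal about $\theta:=(S,b)$ \textit{when the times $t_{j}$ are neither observed nor modelled}. They may be irregular, and may depend on the past of $X$ and on hidden factors. Their typical spacing $h$ is unknown and need not tend to zero.

Running $X$ on a state-dependent clock multiplies $\theta$ by a positive function and leaves the recorded positions unchanged. The most that one can hope to recover is therefore the normalized coefficient
\begin{equation*}
\bar{\theta}:=\theta/\tau_{\theta},\qquad\text{where}\quad\tau_{\theta}(x):=d^{-1}\tr S(x)
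\end{equation*}
plays the role of a local time scale.

Eguchi and Masuda \cite{EM} raised the problem of inference with an unknown time scale. They solved it for parametric ergodic models, equally spaced times, and $nh\to\infty$, $nh^{2}\to0$, and noted that the same difficulty arises under random sampling and random time change. Work on random sampling has relied on information about the times. A\"{\i}t-Sahalia and Mykland \cite{AM} use the sampling intervals or their law, and Duffie and Glynn \cite{DG} use a model for their intensity. Chorowski and Trabs \cite{CT} estimate a scalar diffusion nonparametrically from observed i.i.d.\ intervals independent of $X$. Path-dependent times have been studied for realized variance under a vanishing mesh, where they can cause an asymptotic bias \cite{Fuk,LMRZZ}.

Nonparametric estimation is delicate even for known equally spaced times. For $d=1$, optimal rates were found in \cite{Hof} at high frequency and in \cite{GHR} for fixed $h$. Chorowski \cite{Cho} gave a volatility estimator that is optimal in both regimes, and asked about joint asymptotics in the step and the horizon, and about adaptation to the step. For $d\ge2$, Hoffmann and Ray \cite{HR} obtained the optimal rate for a scalar diffusivity when $nh^{2}\to0$, and Nickl \cite{Nic} proved consistency and convergence rates in the same reversible model for fixed $h$. We know of no earlier identification result for \eqref{sde} with $d\ge2$ when the times are unobserved, path dependent, and not asymptotically dense.

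\medskip

The aim of this paper is to show that the clock can be dispensed with. We work with bounded H\"older coefficients in any dimension, and do not assume reversibility. Let $p$ bound the conditional probability that $X$ travels farther than a fixed distance between two observations. There is a constant $h_{0}>0$ such that the following holds for all $h\le h_{0}$.
\begin{itemize}
\item If $p=0$, the law of $(Y_{j})$ determines $\bar\theta$. In general it determines $\bar{\theta}$ up to a power of $p$, and $p$ is always exponentially small in $h^{-1/2}$ (Theorem \ref{thm:id}).
\item In the ergodic case, a single estimator, which involves no bandwidth and does not use $h$, converges locally uniformly at the rate
\begin{equation}\label{rate}
\varepsilon_{n,h}:=\Big(\frac{\log n}{nh}\Big)^{\frac{s}{2s+d}}\vee\Big(\frac{h\log n}{n}\Big)^{\frac{s}{2s+d+4}}
\end{equation}
whenever $nhp^{2}\lesssim\log n$ (Theorem \ref{thm:up}). If $p=0$, this includes fixed $h$.
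\item For $d\ge2$ the rate \eqref{rate} is optimal, and knowing that $t_{j}=jh$ would not improve it (Theorem \ref{thm:low}).
\end{itemize}
The first statement is a discrete counterpart of the theorem of Blumenthal, Getoor and McKean \cite{BGM}, by which Markov processes with the same hitting distributions are time changes of each other. Here only countably many points of the path are seen, and the rule that selected them is unknown.

Our estimating functions are increments of functions that are harmonic for the generator. By optional stopping they are unbiased under every sampling rule, up to the effect of long excursions. They are martingale estimating functions in the sense of \cite{BS}, and correspond to the eigenvalue zero in \cite{KS}. The difficulty is to show that they separate the models. Under a wrong model one only sees the error in the coefficients averaged against an unknown and possibly rough occupation kernel, and this error may oscillate on scales much finer than one step. We invert the kernel by a maximum principle for the resolvent of the error (Proposition \ref{prop:stab}). This is related in spirit to converse mean value theorems \cite{Vee} and to the discretization of Lyons and Sullivan \cite{LS}. The use of Runge approximation to read off elliptic coefficients from the derivatives of solutions is borrowed from inverse problems \cite{BU}.

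\medskip

Section \ref{sec:main} describes the model and states the three theorems, with remarks on their scope. Section \ref{sec:proofs} contains the proofs.

\medskip

We use the following notation. The Euclidean or Frobenius norm is $|\cdot|$, the H\"older norm on $\R^{d}$ of order $s$ is $\|\cdot\|_{s}$, and $B(x,r)$ is an open ball. For matrices, $S[M]:=\tr(SM^{\top})$. For a measure $K$, $Kg:=\int g\,dK$. A dyadic cube $I$ has centre $x_{I}$. Unless stated otherwise, the positive constants $c$ and $C$, and those implied by $\lesssim$, depend only on the numbers $d,s,\Lambda,R$ fixed below.

\section{Inference with unknown observation times}\label{sec:main}

\subsection{Setup}

Fix $d\ge1$, a non-integer $s>\max(2,d/2-1)$, and constants $\Lambda,R\ge1$. The process $X$ solves \eqref{sde} on a space with a filtration $(\F_{t})$ which satisfies the usual conditions and for which $w$ is a Wiener process. The filtration may be larger than that of $X$. The generator is
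\[
\A_{\theta}g:=\tfrac12S[\p^{2}g]+b\cdot\p g.
\]

\begin{ass}[Smoothness and ellipticity]\label{ass:coef}
The coefficient $\theta$ belongs to the set $\Theta$ of pairs $(S,b)$ with $\|S\|_{s}+\|b\|_{s}\le\Lambda$ and $S(x)\ge\Lambda^{-1}I_{d}$ for all $x$.
\end{ass}

\begin{ass}[Sampling]\label{ass:samp}
The $t_{j}$ are finite $(\F_{t})$-stopping times, strictly increasing from $t_{0}=0$ to infinity. For some $h\in(0,1]$ and $p\in[0,1]$ the following hold a.s.
\begin{itemize}
\item[(i)] For each finite stopping time $\sigma$, the next observation time $\sigma^{+}:=\min\{t_{j}:t_{j}>\sigma\}$ satisfies $\E(\sigma^{+}-\sigma\mid\F_{\sigma})\le\Lambda h$.
\item[(ii)] $\pr(Y_{j+1}\in dy\mid\F_{t_{j}})\ge\Lambda^{-1}h^{-d/2}1_{B(Y_{j},\sqrt h)}(y)dy$ for all $j$.
\item[(iii)] $\pr\big(\sup_{t_{j}\le t\le t_{j+1}}|X_{t}-Y_{j}|>R\mid\F_{t_{j}}\big)\le p$ for all $j$.
\end{itemize}
\end{ass}

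The sequence $(Y_{j})$ need not be Markov or stationary. Condition (iii) only names a quantity: by \eqref{tail} below, (i) implies (iii) with $p\le Ce^{-c/\sqrt h}$. If $t_{j+1}-t_{j}\le Ch$, one can take $p\le Ce^{-c/h}$.

\begin{rem}\label{rem:ex}
The following rules satisfy Assumption \ref{ass:samp} for small $h$, after enlarging the constant in it.
\begin{enumerate}
\item Each gap $t_{j+1}-t_{j}$ is $\F_{t_{j}}$-measurable and lies in $[ch,h]$. This includes $t_{j}=jh$. Condition (ii) is the Gaussian lower bound for the transition density.
\item The $t_{j}$ are the jump times of a counting process with an arbitrary predictable intensity $\lambda_{t}\in[c/h,C/h]$. Here (ii) follows from the same bound, since weighting the event of no jump by $\exp(\int\lambda_{t}dt)$ restores the law of $X$.
\item Either of these rules is used, and an observation is forced whenever $X$ has moved by the distance $R$. Then $p=0$.
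\item $d\ge2$, a position is recorded each time $X$ has moved by the distance $\sqrt h$, and every second record is kept. Again $p=0$.
\end{enumerate}
Some condition like (ii) is needed. If $d=1$ and $X$ is recorded at its successive visits to distinct points of $\sqrt h\,\mathbb{Z}$, the data only involve the values of the scale function on this grid.\qed
\end{rem}

The last assumption is used for estimation only.

\begin{ass}[Stability]\label{ass:erg}
We have $x\cdot b(x)\le-|x|/\Lambda$ for $|x|\ge\Lambda$, and $\E\exp(|X_{0}|/\Lambda)\le\Lambda$.
\end{ass}

\subsection{Identification}

\begin{thm}\label{thm:id}
There exist $h_{0}>0$ and $C$ with the following property. Let $(X,(t_{j}))$ and $(X',(t'_{j}))$ satisfy Assumptions \ref{ass:coef} and \ref{ass:samp} with parameters $(\theta,h,p)$ and $(\theta',h',p)$, where $h\le h_{0}$. If $(X_{t_{j}})_{j\ge0}$ and $(X'_{t'_{j}})_{j\ge0}$ have the same law, then
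\[
\|\bar\theta-\bar\theta'\|_{\infty}\le C\big(p+(hp)^{s/(s+2)}\big).
\]
In particular, if $p=0$, then $\bar\theta=\bar\theta'$, and the two diffusions are time changes of each other in law.
\end{thm}

Conversely, if $\bar\theta=\bar\theta'$, the time change carries a sampling rule for $X$ to one for $X'$ with the same recorded positions, and Assumption \ref{ass:samp} is preserved with a larger constant. Thus, for $p=0$, the theorem describes exactly what can be identified.

\subsection{Estimation}

Let $\D_{n}$ be the family of dyadic cubes in $[-n,n]^{d}$ with side at least $1/n$ and diameter at most $1$. For a cube $I$ and $\theta\in\Theta$, set
\[
\Hm_{I}(\theta):=\big\{u:\ \|u\|_{s+2}\le1,\ \ \A_{\theta}u=0\text{ on }B(x_{I},R+1),\ \ u=0\text{ off }B(x_{I},R+4)\big\}.
\]
This set depends on $\theta$ only through $\bar\theta$. Put
\[
N_{I}:=\sum_{j=0}^{n-1}1_{I}(Y_{j}),\qquad Z_{I}(u):=\sum_{j=0}^{n-1}1_{I}(Y_{j})\{u(Y_{j+1})-u(Y_{j})\},
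\]
and define the contrast
\begin{equation*}
\M_{n}(\theta):=\max_{I\in\D_{n}}\ \sup_{u\in\Hm_{I}(\theta)}\frac{|Z_{I}(u)|}{\sqrt{N_{I}+\log n}}.
\end{equation*}
Our estimator is any measurable $\tes\in\Theta$ with
\begin{equation}\label{est}
\M_{n}(\tes)\le\inf_{\Theta}\M_{n}+1/n,
\end{equation}
and $\tilde\theta_{n}:=\tes/\tau_{\tes}$ is its normalization. Such a choice exists: by the Arzel\`a--Ascoli theorem $\M_{n}$ is upper semicontinuous under locally uniform convergence, so we may take the first member of a fixed dense sequence in $\Theta$ that satisfies \eqref{est}.

\begin{thm}\label{thm:up}
There exist $h_{0},\gamma>0$ and, for every $q\ge1$, a constant $C_{q}$ with the following property. Let Assumptions \ref{ass:coef}, \ref{ass:samp} and \ref{ass:erg} hold with $h\le h_{0}$, let $n\ge2$, and put $\xi:=\sqrt{\log n/(nh)}+p$. Then
\[
\E\Big[\sup_{x\in\R^{d}}\big(e^{-\gamma|x|}|\tilde\theta_{n}(x)-\bar\theta(x)|\big)^{q}\Big]^{1/q}
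\le C_{q}\Big(\xi^{\frac{2s}{2s+d}}\vee(h\xi)^{\frac{2s}{2s+d+4}}\Big).
\]
If $nhp^{2}\lesssim\log n$, the right-hand side is of the order $\varepsilon_{n,h}$ in \eqref{rate}.
\end{thm}

\begin{rem}
The last condition is void for rules (3) and (4) of Remark \ref{rem:ex}. It holds for rule (1) if $h\log n\le c$, and for every rule if $h(\log n)^{2}\le c$. The first term of \eqref{rate} is the classical rate for drift estimation from a continuous record of length $nh$. It dominates exactly when $nh^{s+1+d/2}\le\log n$. For fixed $h$ the rate is $(\log n/n)^{s/(2s+d+4)}$, and for $d=1$ this exponent is the one found for the drift in \cite{GHR,CT} with known times.\qed
\end{rem}

\subsection{Minimax optimality}

\begin{thm}\label{thm:low}
Let $d\ge2$, let $\Lambda$ be large enough in terms of $d$ and $s$, and let $\epsilon_{0}>0$. There exist $c>0$ and $n_{0}$, depending also on $\epsilon_{0}$, such that for $n\ge n_{0}$ and $h\le1/16$ with $nh\ge n^{\epsilon_{0}}$,
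\[
\inf_{\check\theta}\ \sup\ \pr\Big(\sup_{|x|\le1}|\check\theta(x)-\bar\theta(x)|\ge c\,\varepsilon_{n,h}\Big)\ge\frac12.
\]
The infimum is over all estimators based on $Y_{0},\dots,Y_{n}$ and $h$. The supremum is over the models satisfying Assumptions \ref{ass:coef}, \ref{ass:samp} and \ref{ass:erg}, and may be restricted to either of the following subclasses:
\begin{itemize}
\item[(a)] those with $t_{j}=jh$;
\item[(b)] those with $p=0$.
\end{itemize}
\end{thm}

Case (b) shows that Theorem \ref{thm:up} is sharp in its own model, including for fixed $h$. Case (a) shows that the loss of the time stamps does not affect the rate.

\begin{rem}
Several questions are left open. We do not know whether the restriction $h\le h_{0}$ or the terms involving $p$ are necessary. The loss is a joint one for the two components of $\bar\theta$, and the lower bound comes from the drift; we do not study faster rates for the matrix component alone. Unlike \cite{EM}, we require a bounded drift. Finally, \eqref{est} uses $s$, $\Lambda$ and $R$ and is an infinite-dimensional optimization problem, whose numerical solution we do not address.\qed
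\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

Throughout, $\delta:=\sqrt h$, $\A:=\A_{\theta}$, and $\E_{j}$, $\pr_{j}$ denote conditioning on $\F_{t_{j}}$. Since $S$ is Lipschitz, $\A$ can be written in divergence form with bounded coefficients. By \cite{Aro} the transition density therefore satisfies
\begin{equation}\label{aronson}
c\,t^{-d/2}e^{-C|x-y|^{2}/t}\le p_{t}(x,y)\le Ct^{-d/2}e^{-c|x-y|^{2}/t},\qquad0<t\le1,
\end{equation}
and $p_{t}\le C$ for $t\ge1$. We use the Schauder and $W^{2,q}$ estimates of \cite[Chapters 6 and 9]{GT} without further comment.

Markov's inequality and Assumption \ref{ass:samp}(i), applied repeatedly, give
\begin{equation}\label{gap}
\pr(\sigma^{+}-\sigma>2k\Lambda h\mid\F_{\sigma})\le2^{-k},\qquad k\ge1.
\end{equation}
Take $k$ to be a small multiple of $z$ and apply the exponential martingale inequality over a time interval of length $2k\Lambda h$. This yields
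\begin{equation}\label{tail}
\pr_{j}\Big(\sup_{t_{j}\le t\le t_{j+1}}|X_{t}-Y_{j}|>z\delta\Big)\le Ce^{-cz},\qquad z>0.
\end{equation}

\subsubsection{Steps}

Using regular conditional distributions, define the random measures
\[
Q_{j}g:=\E_{j}\,g(Y_{j+1}),\qquad K_{j}g:=\E_{j}\int_{t_{j}}^{t_{j+1}}g(X_{t})dt,
\]
and let $\nu_{j}$ be the point mass at $Y_{j}$.

\begin{lem}\label{lem:step}
Let $I$ be a cube with side $\rho$ and diameter at most $1$. Almost surely on $\{Y_{j}\in I\}$, the triple $(\nu,Q,K)=(\nu_{j},Q_{j},K_{j})$ has the following properties for every $x\in I$.
\begin{itemize}
\item[(K1)] $\nu$ and $Q$ are probability measures, $\nu(I)=1$, and $Qg-\nu g=K\A g$ for all $g\in C_{b}^{2}$.
\item[(K2)] $ch\le K1\le Ch$, $\ Q|\cdot-x|\le C(\delta+\rho)$, and $K|\cdot-x|\le Ch(\delta+\rho)$.
\item[(K3)] $K(B(x_{I},R+1)^{c})\le\Lambda hp$.
\item[(K4)] If $I$ has diameter at most $\delta/2$, then $Q(dy)\ge\Lambda^{-1}\delta^{-d}1_{B(x,\delta/2)}(y)dy$. Moreover, for each $\eta>0$ there is a constant $A_{\eta}$ such that, for bounded $g\ge0$,
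\[
Kg\le h\Big(\eta\|g\|_{\infty}+A_{\eta}\delta^{-d}\int_{B(x,A_{\eta}\delta)}g(y)dy\Big).
\]
\end{itemize}
\end{lem}

\begin{proof}
(K1) is Dynkin's formula; a countable family of $g$ suffices, so one null set serves for all $g$. The upper bounds in (K2) follow from \eqref{gap}, \eqref{tail} and the Cauchy--Schwarz inequality. For the lower bound apply (K1) to $g(y)=1-\exp(-|y-Y_{j}|^{2}/h)$. Then $\nu g=0$, $Qg\ge c$ by Assumption \ref{ass:samp}(ii), and $|\A g|\le C/h$.

For (K3), apply Assumption \ref{ass:samp}(i) at the first time $\sigma$ after $t_{j}$ when $|X_{t}-Y_{j}|>R$. The event $\{\sigma<t_{j+1}\}$ has conditional probability at most $p$.

The first part of (K4) is Assumption \ref{ass:samp}(ii). For the second, split the elapsed time $t-t_{j}$ at $\eta h/3$ and at $Nh$. By \eqref{gap}, for $N$ large the two outer pieces contribute at most $2\eta h\|g\|_{\infty}/3$. On the middle piece, drop the constraint $t<t_{j+1}$. The density of $X_{t}$ is then at most $C(\eta h)^{-d/2}$, and its mass outside $B(x,A\delta)$ is at most $\eta/(3N)$ for $A$ large.
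\end{proof}

We call a triple satisfying (K1)--(K4), with the constants of the lemma, a \textit{step from $I$}. Mixtures of steps from $I$ are steps from $I$. Iterating Assumption \ref{ass:samp}(ii) shows that, for $k\ge2$,
\begin{equation}\label{iter}
\pr_{j}(Y_{j+k}\in dy)\ge c_{k}\delta^{-d}1_{B(Y_{j},k\delta/2)}(y)dy.
\end{equation}
Hence for each $I$ there is a $j$ with $\pr(Y_{j}\in I)>0$. We call $\E\{(\nu_{j},Q_{j},K_{j})\mid Y_{j}\in I\}$ a \textit{population step} from $I$.

\begin{lem}\label{lem:div}
Let $W=W_{0}+\dv W_{1}$ be bounded and uniformly H\"older continuous, with $W_{1}\in C^{1}$. Then every step satisfies $|KW|\lesssim h\|W_{0}\|_{\infty}+\delta\|W_{1}\|_{\infty}$.
\end{lem}

\begin{proof}
Let $\phi:=(h^{-1}-\A)^{-1}W\in C_{b}^{2}$. By (K1) and (K2),
\[
|KW|=|h^{-1}K\phi-Q\phi+\nu\phi|\lesssim\|\phi\|_{\infty}.
\]
On a ball $B(x,\delta)$, let $\phi_{1}$ solve the same equation as $\phi$ with zero boundary values. The maximum estimate for weak solutions \cite[Theorem 8.16]{GT}, rescaled to the unit ball, gives $|\phi_{1}|\lesssim h\|W_{0}\|_{\infty}+\delta\|W_{1}\|_{\infty}$. If $\sigma$ is the exit time from the ball, then
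\[
|(\phi-\phi_{1})(x)|\le\|\phi\|_{\infty}\,\E_{x}e^{-\sigma/h}\le(1-c)\|\phi\|_{\infty},
\]
because $\sigma\ge c'h$ with probability at least $1/2$. Take the supremum over $x$ and rearrange.
\end{proof}

\subsubsection{Harmonic functions with prescribed derivatives}

Let $\V$ be the Euclidean space of pairs consisting of a symmetric trace-free matrix and a vector. Put $Ju:=(\frac12(\p^{2}u)^{\circ},\p u)\in\V$, where $\circ$ denotes the trace-free part.

\begin{lem}\label{lem:jet}
For $\theta'\in\Theta$, $x_{0}\in\R^{d}$ and a unit vector $e\in\V$, there is a function $u$ with $Ju(x_{0})=e$ and $\|u\|_{s+2}\le C$, such that $\A_{\theta'}u=0$ on $B(x_{0},R+2)$ and $u=0$ off $B(x_{0},R+3)$.
\end{lem}

\begin{proof}
We may take $x_{0}=0$. Choose a quadratic polynomial $P$ with $JP(0)=e$, and adjust the trace of its Hessian so that $\A_{\theta'}P(0)=0$. The solution of $\A_{\theta'}u=0$ in $B(0,t)$ with boundary values $P$ satisfies $Ju(0)=e+O(t)$, by the rescaled Schauder estimate. So for small $t$ the vectors $Ju(0)$ of solutions in $B(0,t)$ span $\V$.

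The adjoint of $\A_{\theta'}$ has Lipschitz leading coefficients and bounded lower order coefficients, and hence the unique continuation property. The Runge theorem \cite{Lax} then says that solutions in a ball can be approximated, in $L^{2}$ on smaller concentric balls, by solutions in any larger concentric ball. By interior estimates the approximation also holds in $C^{2}$ near $0$. We obtain solutions $u_{1},\dots,u_{l}$ in $B(0,R+5)$ for which the $Ju_{i}(0)$ form a basis of $\V$.

Keep their boundary values on $\p B(0,R+4)$ and vary the coefficients. The solutions of the Dirichlet problem, and their $J$ at $0$, depend continuously on the coefficients in $C^{1}$ of the closed ball. The restrictions of $\Theta$ form a compact set in this topology. Hence such bases can be chosen with bounds, on the functions and on the inverse of the basis matrix, that are uniform over $\Theta$. Take the appropriate linear combination, apply the interior Schauder estimate on $B(0,R+3)$, and multiply by a cutoff function.
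\end{proof}

\subsection{A stability inequality}

Theorems \ref{thm:id} and \ref{thm:up} both rest on the following deterministic result. In this subsection constants may also depend on $\gamma$.

\begin{prop}\label{prop:stab}
Let $\gamma>0$ and $\omega(x):=\exp\{-\gamma(1+|x|^{2})^{1/2}\}$. There exist $h_{0}>0$ and $\eta_{0}\in(0,d^{-1/2})$ with the following property. Let $\theta,\theta'\in\Theta$, $h\le h_{0}$ and $r\in(0,1]$, and let $\rho$ be the power of $2$ in $(\eta_{0}r/2,\eta_{0}r]$. For each dyadic cube $I$ of side $\rho$, let $(\nu_{I},Q_{I},K_{I})$ be a step from $I$ for $\A=\A_{\theta}$, and put
\[
\Xi:=p+\sup_{I}\ \sup_{u\in\Hm_{I}(\theta')}\omega(x_{I})\,\frac{|K_{I}\A u|}{h}.
\]
Then
\begin{equation*}
\|\omega(\bar\theta-\bar\theta')\|_{\infty}\lesssim r^{s}+\Big(1+\frac{h}{r^{2}}\Big)\Xi.
\end{equation*}
\end{prop}

\begin{proof}
Put $\A':=(\tau_{\theta}/\tau_{\theta'})\A_{\theta'}$, $f:=\omega\tau_{\theta}(\bar\theta-\bar\theta')$ and $F:=\|f\|_{\infty}$. It suffices to bound $F$. The function $f$ takes values in $\V$, vanishes at infinity, and satisfies $\|f\|_{s}\lesssim1$ and $\omega(\A-\A')u=\langle f,Ju\rangle$.

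Given $x_{0}$ and a unit vector $e\in\V$, take $u$ from Lemma \ref{lem:jet} and set $m:=\omega(x_{0})Ju/\omega$. Then
\[
m(x_{0})=e,\qquad\|m\|_{s}\lesssim1,\qquad\langle m,f\rangle=\omega(x_{0})(\A-\A')u.
\]
If $|x_{I}-x_{0}|\le1$, then $u/C\in\Hm_{I}(\theta')$, and $|K_{I}\A'u|\lesssim hp$ by (K3). Therefore
\begin{equation}\label{data}
|K_{I}\langle m,f\rangle|\lesssim h\,\Xi\qquad\text{whenever }|x_{I}-x_{0}|\le1.
\end{equation}
We distinguish two cases according to a small constant $\eta_{1}$, and require $\eta_{0}\le\eta_{1}/(2\sqrt d)$.

\medskip

\noindent\textit{Case $\delta\le\eta_{1}r$.}
We may assume $F\ge r^{s}$. Interpolation gives $\|\p f\|_{\infty}\lesssim F/r+r^{s-1}\lesssim F/r$. Choose $x_{0}$ with $|f(x_{0})|=F$, and $e=f(x_{0})/F$. Then $\langle m,f\rangle(y)\ge F-CF|y-x_{0}|/r$. For the cube $I$ containing $x_{0}$, (K2) yields
\[
K_{I}\langle m,f\rangle\ge hF\{c-C(\delta+\rho)/r\}\ge chF/2,
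\]
provided that $\eta_{1}$ is small enough. We now fix such an $\eta_{1}$. By \eqref{data}, $F\lesssim\Xi$.

\medskip

\noindent\textit{Case $\delta>\eta_{1}r$.}
Now the cubes have diameter at most $\delta/2$, so (K4) applies. Let $\kappa\in(0,1]$, to be chosen below, and define, component by component,
\[
\lambda:=\kappa/h,\qquad v:=(\lambda-\A)^{-1}f,\qquad M:=\|v\|_{\infty}.
\]
The function $v$ is in $C_{b}^{2}$ and vanishes at infinity. Until they are chosen, no constant will depend on $\kappa$, $\eta_{0}$ or $h_{0}$.

\smallskip

\textit{Step 1: reduction to $M$.} Let $\varphi\in C_{c}^{\infty}$ have integral one and vanishing moments of orders $1,\dots,\lfloor s\rfloor$, and put $\varphi_{r}:=r^{-d}\varphi(\cdot/r)$. Then $\|f-\varphi_{r}*f\|_{\infty}\lesssim r^{s}$. In $\varphi_{r}*(\lambda-\A)v$, integrate by parts twice and use $\lambda\le(\eta_{1}r)^{-2}$. This gives
\begin{equation}\label{FM}
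F\lesssim M/r^{2}+r^{s}.
\end{equation}
So we may assume $M\ge r^{s+2}$, and it suffices to prove $M\lesssim h\Xi$. Since now $\|\A v\|_{\infty}\le\lambda M+F\lesssim M/r^{2}$, the interior gradient estimate on balls of radius $r$ gives $\|\p v\|_{\infty}\lesssim M/r$.

\smallskip

\textit{Step 2: an approximate identity.} Choose $x_{0}$ with $|v(x_{0})|=M$, take $e=v(x_{0})/M$, and put $V:=\langle m,v\rangle$. Then
\begin{equation}\label{V}
V(x_{0})=M,\qquad V(y)\le M(1+C|y-x_{0}|),\qquad\|V\|_{\infty}\lesssim M,\qquad\|\p V\|_{\infty}\lesssim M/r.
\end{equation}
In particular $V$ oscillates by at most $C\eta_{0}M$ on each cube. The product rule gives
\[
\A V=\lambda V-\langle m,f\rangle+W,\qquad W:=\sum_{i}\big(v_{i}\A m_{i}+\p v_{i}\cdot S\p m_{i}\big).
\]
We have $W=W_{0}+\dv W_{1}$ with
\[
W_{1}:=\sum_{i}v_{i}S\p m_{i},\qquad W_{0}:=\sum_{i}v_{i}\{\A m_{i}-\dv(S\p m_{i})\}.
\]
Because $s>2$, both are bounded by $CM$, and $W$ is H\"older continuous. Hence $|K_{I}W|\lesssim\delta M$ by Lemma \ref{lem:div}. Together with (K1) and \eqref{data}, this shows that
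\begin{equation}\label{key}
\big|(\nu_{I}-Q_{I})V+\lambda K_{I}V\big|\lesssim h\Xi+\delta M\qquad\text{whenever }|x_{I}-x_{0}|\le1.
\end{equation}

\smallskip

\textit{Step 3: the maximum of $V$ spreads over several steps.} Put
\[
g:=(M-V)_{+},\qquad\Delta:=(\kappa+\eta_{0}+\delta)M+h\Xi.
\]
Fix an integer $k\ge2$ and suppose that $(k+1)\delta\le1$. Let $|x-x_{0}|\le k\delta/2$, and let $I$ be the cube containing $x$. By \eqref{V} and (K2),
\[
Q_{I}g\le Q_{I}(M-V)+Ck\delta M=\nu_{I}(M-V)+(\nu_{I}-Q_{I})V+Ck\delta M.
\]
The first term on the right is at most $g(x)+C\eta_{0}M$. The second is at most $C\Delta$, by \eqref{key} and $|\lambda K_{I}V|\lesssim\kappa M$. Write $Ug(x)$ for the average of $g$ over $B(x,\delta/2)$. By (K4) we obtain
\[
Ug(x)\le C\{g(x)+k\Delta\},\qquad|x-x_{0}|\le k\delta/2.
\]
Since $g(x_{0})=0$, induction gives $U^{k}g(x_{0})\le C_{k}\Delta$. The kernel of $U^{k}$ at $x_{0}$ is at least $c_{k}\delta^{-d}$ on $B(x_{0},k\delta/4)$. Hence
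\begin{equation}\label{spread}
\delta^{-d}\int_{B(x_{0},k\delta/4)}g(y)dy\le C'_{k}\Delta.
\end{equation}

\smallskip

\textit{Step 4: conclusion.} Let $I$ be the cube containing $x_{0}$. We have $V\ge M-g$, $\|g\|_{\infty}\lesssim M$ and $K_{I}1\ge ch$. Apply (K4) with $\eta$ so small that $\eta\|g\|_{\infty}\le cM/2$, and then \eqref{spread} with a fixed $k\ge4A_{\eta}$. For a constant $C_{1}$ this yields
\[
\lambda K_{I}V\ge\kappa(cM/2-C_{1}\Delta).
\]
On the other hand, $(\nu_{I}-Q_{I})V\ge-C(\eta_{0}+\delta)M$ by \eqref{V} and (K2). Substituting both bounds into \eqref{key}, we get
\[
\kappa(c/2-C_{1}\kappa)M\le C_{2}(\eta_{0}+\delta)M+C_{2}h\Xi.
\]
Choose $\kappa$ with $C_{1}\kappa\le c/4$. Then choose $\eta_{0}$ and $h_{0}$ so small that $C_{2}(\eta_{0}+\sqrt{h_{0}})\le\kappa c/8$ and $(k+1)\sqrt{h_{0}}\le1$. It follows that $M\lesssim h\Xi$, and \eqref{FM} completes the proof.
\end{proof}

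\subsection{Proof of Theorem \ref{thm:id}}

Assumption \ref{ass:samp}(ii) for $X'$ and \eqref{tail} for $X$ give $h'\lesssim\E|Y_{1}-Y_{0}|^{2}\lesssim h$. For each cube $I$ take population steps of both models, with the same index $j$, and denote their third components by $K_{I}$ and $K'_{I}$. The two sequences have the same law. Hence, for $u\in\Hm_{I}(\theta')$, (K1) and (K3) give
\[
|K_{I}\A_{\theta}u|=\big|\E\{u(Y_{j+1})-u(Y_{j})\mid Y_{j}\in I\}\big|=|K'_{I}\A_{\theta'}u|\lesssim hp.
\]
Proposition \ref{prop:stab} with $\gamma=1$ now bounds $|\bar\theta(0)-\bar\theta'(0)|$ by $C\{r^{s}+(1+h/r^{2})p\}$ for every $r\in(0,1]$. The assumptions are invariant under translations, so the same bound holds at every point. Take $r=(hp)^{1/(s+2)}$ if $p>0$, and let $r\to0$ if $p=0$.\qed

\subsection{Proof of Theorem \ref{thm:up}}

We need a deviation bound for $Z_{I}$ and a lower bound for $N_{I}$.

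\subsubsection{Uniform deviations}

\begin{lem}\label{lem:dev}
Let $I$ be a cube and $z\ge1$. With probability at least $1-2ne^{-z}$,
\[
\Big|Z_{I}(u)-\sum_{j<n}1_{I}(Y_{j})K_{j}\A u\Big|\le C\delta\sqrt{z(N_{I}+z)}
\]
for all $u$ with $\|u\|_{s+2}\le1$ that vanish off $B(x_{I},R+4)$.
\end{lem}

\begin{proof}
Choose $\beta\in(d/2+1,s+2)$; this is the only place where $s>d/2-1$ is used. The functions $u$ lie in a fixed ball of the Sobolev space $H^{\beta}(\R^{d})$, and $\|\nu_{j+1}-\nu_{j}\|_{H^{-\beta}}\lesssim|Y_{j+1}-Y_{j}|$. By (K1), the expression to be bounded is $\sum_{j<n}d_{j}$ evaluated at $u$, where
\[
d_{j}:=1_{I}(Y_{j})(\nu_{j+1}-Q_{j})
\]
are martingale differences in the Hilbert space $H^{-\beta}$. For such differences, Pinelis \cite[Theorem 3.1]{Pin} proved that, for $x,\alpha>0$,
\[
\pr\Big(\Big\|\sum_{j}d_{j}\Big\|\ge x\Big)\le2\exp\Big(-\alpha x+\operatorname{ess\,sup}\sum_{j}\E_{j}\big(e^{\alpha\|d_{j}\|}-1-\alpha\|d_{j}\|\big)\Big).
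\]
By \eqref{tail}, for $\alpha\le c/\delta$ the $j$th conditional expectation is at most $C\alpha^{2}h1_{I}(Y_{j})$. Apply the inequality to the sum over the first $k$ visits to $I$, with $\alpha=(c/\delta)\sqrt{z/(k+z)}$, and take a union bound over $1\le k\le n$.
\end{proof}

\subsubsection{Number of observations in a cube}

\begin{lem}\label{lem:occ}
There is a constant $\gamma_{1}>0$ such that the following holds for $h\le1/(8\Lambda)$ and $z\ge1$. Let $I$ be a cube with side $\rho$ and diameter at most $1$, and put $\mu_{I}:=\rho^{d}e^{-\gamma_{1}|x_{I}|}$. If $nh\mu_{I}\ge Cz$, then
\[
\pr(N_{I}<cn\mu_{I})\le C(1+|x_{I}|)e^{-z}.
\]
\end{lem}

\begin{proof}
Let $\chi_{k}\in[0,1]$ be adapted to some filtration, with predictable conditional means $\bar\chi_{k}$. Then $\exp\sum_{k}(\bar\chi_{k}/2-\chi_{k})$ is a supermartingale, so with probability at least $1-e^{-z}$,
\begin{equation}\label{count}
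\sum_{k}\chi_{k}\ge\frac12\sum_{k}\bar\chi_{k}-z.
\end{equation}
We use this at most $C(1+|x_{I}|)$ times. Each time, the condition $nh\mu_{I}\ge Cz$ allows us to absorb the term $-z$. The statements below hold outside the exceptional events.

(1) By (K2) and \eqref{gap}, $\E_{j}\min\{(t_{j+1}-t_{j})/(Ch),1\}\ge c$. So \eqref{count} gives $t_{\lfloor n/2\rfloor}\ge T:=c_{0}nh$ for a constant $c_{0}$. All observations up to time $T$ thus have index at most $n/2$.

(2) Let $G(x):=(1+|x|^{2})^{1/2}$. By Assumption \ref{ass:erg} and It\^o's formula there is a constant $R_{1}\ge1$ such that, for integers $k$,
\[
\E\{G(X_{k+1})-G(X_{k})\mid\F_{k}\}\le-c+C1_{B(0,R_{1})}(X_{k}).
\]
The centred increments are conditionally sub-Gaussian, $G\ge0$, and $G(X_{0})$ has an exponential moment. Sum over $k\le T/2$. Outside an event of probability $Ce^{-cT}\le Ce^{-z}$, at least $cT$ of these integers satisfy $X_{k}\in B(0,R_{1})$.

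(3) Move the ball of radius $R_{1}$ from $0$ to $x_{I}$ in $\lceil|x_{I}|\rceil$ moves of length at most one. By \eqref{aronson}, $X$ passes from one ball to the next in unit time with conditional probability at least $c$. By \eqref{count}, each move reduces the number of visits by at most a constant factor, and we let $e^{-\gamma_{1}}<1$ be this factor. Since $|x_{I}|\lesssim\log T$, at least $cTe^{-\gamma_{1}|x_{I}|}$ integers $k\le T-2$ satisfy $X_{k}\in B(x_{I},R_{1})$.

(4) Put $h_{1}:=2\Lambda h\le1/4$. Let $D=C\delta$ be such that $X$ moves by less than $D$ during a time $h_{1}$ with conditional probability at least $3/4$. If $\rho\ge4D$, let $I'$ be the cube concentric with $I$ of side $\rho/2$. Otherwise let $I':=B(x_{I},\delta)$. In both cases $|I'|\gtrsim\rho^{d}$. Set
\[
\chi_{k}:=h_{1}\,\#\{i:\ ih_{1}\in[k+\tfrac12,k+1),\ X_{ih_{1}}\in I'\}\in[0,1].
\]
By \eqref{aronson}, $\E(\chi_{k}\mid\F_{k})\ge c|I'|$ if $X_{k}\in B(x_{I},R_{1})$. So at least $cn|I'|e^{-\gamma_{1}|x_{I}|}$ grid times $ih_{1}\le T-1$ satisfy $X_{ih_{1}}\in I'$.

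(5) By \eqref{gap}, after such a grid time there is, with conditional probability at least $1/4$, an observation in $(ih_{1},(i+1)h_{1}]$ within distance $D$ of $I'$. Hence at least $cn|I'|e^{-\gamma_{1}|x_{I}|}$ indices $j\le n/2$ have $Y_{j}$ within distance $D$ of $I'$. If $\rho\ge4D$, these points lie in $I$ and we are done. Otherwise \eqref{iter} provides a constant $l$ such that $\pr_{j}(Y_{j+l}\in I)\ge c(\rho/\delta)^{d}$ for each of these indices. Apply \eqref{count} along each residue class modulo $l$ and use $|I'|\gtrsim\delta^{d}$.
\end{proof}

\subsubsection{Completion of the proof}

Take $\gamma:=\gamma_{1}/2$, and take $h_{0}\le1/(8\Lambda)$ as in Proposition \ref{prop:stab}. From now on constants may depend on $q$. The loss is bounded, so we may assume that $\xi\le1$ and that $n$ is large. Put
\[
r:=\xi^{2/(2s+d)}\vee(h\xi)^{2/(2s+d+4)}\in[n^{-1/4},1],
\]
and let $\rho$ be as in the proposition. Let $z:=C\log n$ with $C$ large. Call a dyadic cube of side $\rho$ \textit{good} if it satisfies the condition $nh\mu_{I}\ge Cz$ of Lemma \ref{lem:occ}. Good cubes have $|x_{I}|\lesssim\log n$, and so belong to $\D_{n}$. Since $\#\D_{n}\lesssim n^{2d}$, there is an event of probability at least $1-n^{-q}$ on which the bound of Lemma \ref{lem:dev} holds for all $I\in\D_{n}$, and $N_{I}\ge cn\mu_{I}$ for all good $I$. We work on this event.

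If $u\in\Hm_{I}(\theta)$ and $Y_{j}\in I$, then $|K_{j}\A u|\lesssim hp$ by (K3). Hence, by \eqref{est} and $1/n\lesssim\delta$,
\begin{equation}\label{contrast}
\M_{n}(\tes)\le\M_{n}(\theta)+1/n\lesssim\delta\sqrt{\log n}+\sqrt n\,hp=\sqrt n\,h\xi.
\end{equation}

For a good cube, let $(\nu_{I},Q_{I},K_{I})$ be the average of $(\nu_{j},Q_{j},K_{j})$ over the $j<n$ with $Y_{j}\in I$. This is a step from $I$. Let $u\in\Hm_{I}(\tes)$. By Lemma \ref{lem:dev}, \eqref{contrast} and $N_{I}\gtrsim n\mu_{I}\gtrsim\log n$,
\begin{equation}\label{good}
\frac{|K_{I}\A u|}{h}\lesssim\frac{\sqrt n\,\xi\sqrt{N_{I}+\log n}}{N_{I}}\lesssim\xi\mu_{I}^{-1/2}.
\end{equation}
For any other cube take a population step. Then $|K_{I}\A u|/h\lesssim1$ by (K2), while $\xi\mu_{I}^{-1/2}\gtrsim1$ because the cube is not good. So the final bound in \eqref{good} holds for all cubes.

Since $\omega(x_{I})\mu_{I}^{-1/2}\le\rho^{-d/2}$ and $p\le\xi$, Proposition \ref{prop:stab} applies with $\theta'=\tes$ and $\Xi\lesssim\xi r^{-d/2}$. By the choice of $r$,
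\[
\|\omega(\tilde\theta_{n}-\bar\theta)\|_{\infty}\lesssim r^{s}+\xi r^{-d/2}+h\xi r^{-2-d/2}\le3r^{s}.
\]
The exceptional event contributes at most $C/n\lesssim r^{s}$ to the $L^{q}$ norm, and $e^{-\gamma|x|}\lesssim\omega(x)$. This proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:low}}

Put $r_{1}:=(\log n/(nh))^{1/(2s+d)}$, $r_{2}:=(h\log n/n)^{1/(2s+d+4)}$ and $r:=r_{1}\vee r_{2}$. Then $\varepsilon_{n,h}=r^{s}$, and $r\le n^{-c}$ for large $n$. Since $r_{2}^{2s+d+4}=\delta^{4}r_{1}^{2s+d}$, the equality $r=r_{2}$ implies $r\le\delta$. Choose $M\asymp r^{-d}$ disjoint balls $D_{k}=B(x_{k},r)\subset B(0,1)$, so that $\log M\gtrsim\log n$.

For a small constant $\eta>0$ we construct models $\theta_{0},\dots,\theta_{M}$ with $\theta_{k}=\theta_{0}$ off $D_{k}$ and $\|\bar\theta_{k}-\bar\theta_{0}\|_{\infty}\ge c\eta r^{s}$. The events
\[
E_{k}:=\Big\{\sup_{|x|\le1}|\check\theta(x)-\bar\theta_{k}(x)|<c\eta r^{s}/2\Big\},\qquad1\le k\le M,
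\]
are then disjoint. For probability measures $P_{0},\dots,P_{M}$ and disjoint events $E_{k}$ we have the standard bound
\begin{equation}\label{test}
\frac1M\sum_{k=1}^{M}P_{k}(E_{k})\le M^{-1/2}+\frac1M\sum_{k=1}^{M}P_{k}\Big(\frac{dP_{k}}{dP_{0}}>M^{1/2}\Big),
\end{equation}
where the ratio is infinite on the singular part. We will make the last average at most $1/4$.

\subsubsection{The reference model}

Let $H$ be a smooth radial function which vanishes on $B(0,3)$ and has gradient $x/|x|$ for $|x|\ge4$. Take $\theta_{0}=(I_{d},-\p H)$ and a fixed starting point with $|X_{0}|=2$.

In case (a), $t_{j}=jh$. In case (b), let $\zeta_{j}$ be i.i.d.\ vectors, independent of $X$, with density $q_{0}(y)\propto\exp\{-1/(4-|y|^{2})\}$ on $B(0,2)$. Let $t_{j+1}$ be the first time after $t_{j}$ when $|X_{t}-Y_{j}|=\delta|\zeta_{j}|$. We use the smallest usual filtration for which $X$ is adapted and the $t_{j}$ are stopping times. Then $\zeta_{j}$ is independent of $\F_{t_{j}}$.

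In both cases $(Y_{j})$ is a Markov chain, with a transition density $q(x,y)$ that is at least $c\delta^{-d}$ for $|y-x|\le3\delta/2$. In case (a) this is \eqref{aronson}. In case (b) it holds because the exit distribution from a ball of radius at most one, seen from the centre, dominates a fixed multiple of the uniform distribution; this follows from Harnack's inequality and Hopf's lemma applied to the Green function. The expected exit time from a ball of radius $2\delta$ is $O(h)$. So all the assumptions hold for large $\Lambda$, with $p=0$ in case (b). The same is true after adding to the drift a function with compact support in $B(0,1)$ and bounded $\|\cdot\|_{s}$-norm.

Fix a non-zero divergence-free vector field $\psi\in C_{c}^{\infty}(B(0,1))$. Such a field exists because $d\ge2$.

\subsubsection{The case $r=r_{1}$}

Add $\eta r^{s}\psi((\cdot-x_{k})/r)$ to the drift to obtain $\theta_{k}$, and keep the sampling rule. Put $T:=10\Lambda nh$. By Markov's inequality, $t_{n}>T$ has probability at most $1/10$ in every model. Let $P_{k}$ be the joint law of $(X_{t})_{t\le T}$ and $(\zeta_{j})$ under $\theta_{k}$.

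By Girsanov's theorem, under $P_{k}$ we have $\log(dP_{k}/dP_{0})=L+\langle L\rangle/2$ for a martingale $L$, evaluated at time $T$. By the bounds on the transition density,
\[
\E\langle L\rangle\lesssim\eta^{2}r^{2s}\,\E\int_{0}^{T}1_{D_{k}}(X_{t})dt\lesssim\eta^{2}r^{2s}(1+Tr^{d})\lesssim\eta^{2}\log n.
\]
For small $\eta$, Markov's inequality makes the last average in \eqref{test} at most $1/4$. Apply \eqref{test} to the events $E_{k}\cap\{t_{n}\le T\}$. The average probability of $E_{k}$ under $\theta_{k}$ is then at most $M^{-1/2}+1/4+1/10\le1/2$.

\subsubsection{The case $r=r_{2}$}

Let $\Phi_{t}$ be the flow of $\psi$, and define
\[
\varphi_{k}(x):=x_{k}+r\,\Phi_{\eta r^{s+1}}\big((x-x_{k})/r\big).
\]
This diffeomorphism preserves volume and is the identity off $D_{k}$. It moves points by at most $C\eta\varsigma\delta$, where $\varsigma:=r^{s+2}/\delta\le r^{s+1}\le n^{-c}$.

The $k$th model is the diffusion $\varphi_{k}(X)$, where $X$ follows the reference model, observed at the same times $t_{j}$. On $D_{k}$ its coefficients are
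\[
S_{k}=\{\p\varphi_{k}(\p\varphi_{k})^{\top}\}\circ\varphi_{k}^{-1},\qquad b_{k}=\tfrac12(\Delta\varphi_{k})\circ\varphi_{k}^{-1},
\]
where $\Delta$ is the Laplacian. We have $\Phi_{t}=\mathrm{id}+t\psi+O(t^{2})$ in every H\"older norm, and $\Delta\psi\not\equiv0$. Hence $\|S_{k}-I_{d}\|_{s}\lesssim\eta r$, $\|\theta_{k}-\theta_{0}\|_{s}\lesssim\eta$, and $\|\bar\theta_{k}-\bar\theta_{0}\|_{\infty}\gtrsim\eta r^{s}$. The observed chain has transition density $q(\varphi_{k}^{-1}x,\varphi_{k}^{-1}y)$, and in case (b) its excursions are shorter than $3\delta\le R$. So all the assumptions remain valid.

Let $P_{k}$ be the law of the data, and put $q_{k}(x,y):=q(\varphi_{k}x,\varphi_{k}y)$, which is a probability density in $y$. Under $P_{k}$, the ratio $dP_{k}/dP_{0}$ has the law of
\[
L_{k}:=\prod_{j<n}\frac{q}{q_{k}}(Y_{j},Y_{j+1}),
\]
where $(Y_{j})$ is the reference chain. We introduce a weight $\ell(x,y)$ which controls the gradient of $\log q$.

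In case (a), put $\ell:=1+|y-x|/\delta$. By Girsanov's theorem, as in \cite{DF}, $q(x,y)$ is the product of the Brownian transition density, the factor $e^{H(x)-H(y)}$, and the expectation of
\[
\exp\Big\{-\frac12\int_{0}^{h}(|\p H|^{2}-\Delta H)dt\Big\}
\]
along the Brownian bridge from $x$ to $y$. The integrand is Lipschitz and the bridge is affine in $(x,y)$. Hence $|\p\log q|\lesssim\ell/\delta$.

In case (b), for $|x|\le2$ the step takes place where the drift vanishes, so $q(x,y)=\delta^{-d}q_{0}((y-x)/\delta)$. For these $x$ put $\ell:=(4-|y-x|^{2}/h)_{+}^{-2}$; again $|\p\log q|\lesssim\ell/\delta$. For $|x|>2$ the step cannot reach $D_{k}$, so $q_{k}(x,\cdot)=q(x,\cdot)$, and we put $\ell:=1$.

In both cases $\sup_{x}\int\ell^{i}q\,dy\le C_{i}$ for every $i$. Let $\Gamma:=\{\ell\le\varsigma^{-1/2}\}$. For small $\eta$ and large $n$, the explicit form of $\ell$ shows that
\[
|\log(q_{k}/q)|\le C\eta\varsigma\,\ell\,1\{x\in D_{k}\text{ or }y\in D_{k}\}\le1\quad\text{on }\Gamma,
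\]
and that $\ell(\varphi_{k}x,\varphi_{k}y)\ge\varsigma^{-1/2}/4$ off $\Gamma$. Using a high moment of $\ell$, we get $\int1_{\Gamma^{c}}(q+q_{k})dy\le n^{-2}$ for every $x$. Therefore
\[
\int1_{\Gamma}\frac{q^{2}}{q_{k}}dy\le1+\chi_{k}(x)+n^{-2},\qquad\text{where}\quad\chi_{k}(x):=\int1_{\Gamma}\frac{(q-q_{k})^{2}}{q_{k}}dy.
\]
Thus the partial products of $(1_{\Gamma}\,q/q_{k})(Y_{j},Y_{j+1})/\{1+\chi_{k}(Y_{j})+n^{-2}\}$ form a supermartingale, and
\begin{equation}\label{LR}
\pr(L_{k}>M^{1/2})\le\frac1n+e^{1/n}M^{-1/4}+\pr\Big(\sum_{j<n}\chi_{k}(Y_{j})>\frac14\log M\Big).
\end{equation}
The balls $D_{k}$ are disjoint, so $\sum_{k}\chi_{k}(x)\lesssim\eta^{2}\varsigma^{2}$ for every $x$. Consequently
\[
\frac1M\sum_{k=1}^{M}\E\sum_{j<n}\chi_{k}(Y_{j})\lesssim\eta^{2}n\varsigma^{2}r^{d}=\eta^{2}\,\frac{nr^{2s+d+4}}{h}=\eta^{2}\log n.
\]
For small $\eta$ and large $n$, Markov's inequality shows that the average of \eqref{LR} over $k$ is at most $1/4$. By \eqref{test}, some $k$ has $P_{k}(E_{k})\le1/2$. This completes the proof.\qed

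\end{document}
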